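# Sharp estimates for large characteristic subgroups with identities

Claude

*Autonomous unpublished manuscript*

**Abstract.** If a subnormal subgroup of finite index $n$ satisfies an outer commutator identity of weight $t$, then so does a characteristic subgroup of index at most $n^t$. Likewise, passing to an invariant object multiplies the codimension of an ideal in an algebra, or the co-rank of a normal subgroup in a finite $p$-group, by at most $t$. These three estimates are sharp for every identity. Without subnormality, we obtain $n^t$ for nilpotent subgroups and $n^{O(t)}$ for all subgroups.

## 0. Introduction

By [KhM07a], an outer commutator identity that holds in a finite-index subgroup $N$ of a group $G$ holds in some characteristic finite-index subgroup $H$. For normal $N$ and an identity of weight $t$, the paper [KlM09] gives
$$\log_2|G:H|\le f^{t-1}(\log_2|G:N|),$$
where $f^{t-1}$ is the $(t-1)$-st iterate of $f(x)=x(x+1)$. This is a polynomial of degree $2^{t-1}$. The main theorem of [KhKMM09] extends the estimate to multi-operator groups with a generalized codimension, and so covers ideals in algebras and co-ranks in finite $p$-groups. The further generalization [KlMi15] has the same estimate. To our knowledge, it has remained the best one for $t\ge3$.

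Here we replace $f^{t-1}(x)$ by $tx$ for the logarithm of the index, for the codimension and for the co-rank. No further improvement is possible. For an abstract codimension, under a chain condition, the correct order of growth turns out to be $x\log x$.

Estimates of comparable strength were known in the following situations.

- An abelian subgroup of index $n$ yields a characteristic abelian subgroup of index at most $n^2$ ([ChD89] for finite groups, [PSz02] in general).
- If an invariant family of $t$-element sets has a system of $n$ representatives, then it has an invariant system of at most $tn$ representatives [KlL21].
- In a finite group, a nilpotent subgroup of index $n$ yields a normal nilpotent subgroup of index at most $n^3$ [Zen21]. A solvable one yields a normal solvable subgroup of index at most $n^\beta$, where $\beta$ is an absolute constant [BGP97] (on its best value, see [Zh26]). These results do not preserve the class or the derived length.

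Our proof works with filtrations instead of single subgroups, and it borrows several ideas. We use a filtration of Harder–Narasimhan type [HN75]. To show that it inherits the identity, we minimize a quadratic function, as in the theory of optimal destabilizing flags ([Kem78], [RR84], [Tot96]). Our cost of a filtration is an analogue of Derksen's $G$-stable rank of a tensor [Der20]. The way we obtain invariance for infinite orbits is a version of Lemma 5.1 in the paper of Polishchuk and Ryan [PR26] on almost invariant elements of modular lattices.

In Section 5, we drop the subnormality assumption. There we reach the exact estimate for nilpotent subgroups, while in general a constant factor is lost in the exponent. Section 6 contains the examples proving sharpness.

## 1. The results

We call a subgroup or subspace *invariant* if every surjective endomorphism maps it onto itself. Invariant subgroups are characteristic.

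**Theorem 1.** *Let $N$ be a subnormal finite-index subgroup of a group $G$, and let $N$ satisfy an outer commutator identity $w(x_1,\dots,x_t)=1$. Then this identity holds in an invariant subgroup $H$ with*
$$|G:H|\le|G:N|^t.$$

An *outer commutator of weight* 1 is a letter. An outer commutator of weight $t>1$ is a word $[u,v]$, where $u$ and $v$ are outer commutators in disjoint sets of letters and their weights add up to $t$. Thus the exponent in Theorem 1 is $k+1$ for nilpotency of class $k$, and $2^d$ for solvability of derived length $d$.

**Theorem 2.** *Let $G$ be an algebra over a field, not necessarily associative, and let $N$ be a finite-codimensional subspace satisfying a multilinear identity $w(x_1,\dots,x_t)=0$. Then this identity holds in an invariant subspace $H$ with*
$$\operatorname{codim}H\le t\operatorname{codim}N.$$
*If $N$ is a left, right, or two-sided ideal, then $H$ can be chosen to be an ideal of the same kind.*

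**Theorem 3.** *If the subgroup $N$ in Theorem 1 is normal, then $H$ can be chosen so that, in addition,*
$$\operatorname{rank}_pG/H\le t\operatorname{rank}_pG/N\quad\text{for all primes }p.$$
*In particular, $\operatorname{rank}G/H\le t\operatorname{rank}G/N$ if $G$ is a finite $p$-group.*

The *rank* of a finite group is the least $r$ such that all its subgroups are $r$-generated, and $\operatorname{rank}_p$ is the rank of a Sylow $p$-subgroup. The terms in the next theorem are those of [KhKMM09]; we recall them in Section 2.

**Theorem 4.** *Let $\mathcal C$ be a class of large normal subgroups of an $\Omega$-group $G$, with a generalized codimension $\operatorname{Codim}$. Assume that $\mathcal C$ contains $G$ and is closed under preimages by surjective endomorphisms, and that all chains in $\mathcal C$ above any given member are finite. If $N\in\mathcal C$ satisfies a multilinear identity $w(x_1,\dots,x_t)=0$ and $\kappa=\operatorname{Codim}N$, then this identity holds in an invariant subgroup $H\in\mathcal C$ with*
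$$\operatorname{Codim}H\le t\kappa\,(1+\ln(\kappa+1)).$$

**Remark.** The assumptions on $\mathcal C$ are absent from the main theorem of [KhKMM09]. They hold for each of the three codimensions considered there.

**Theorem 5.** *Let $N$ be an arbitrary subgroup of finite index $n$ in a group $G$, satisfying an outer commutator identity of weight $t$. Then this identity holds in an invariant subgroup $H$ such that*

1) *$|G:H|\le n^{\max(\beta,\,13t/4)}$, where $\beta$ is the absolute constant from [BGP97];*
2) *$|G:H|\le n^t$ if $N$ is nilpotent and $t\ge3$.*

Together with the abelian case [PSz02], this shows that a nilpotent subgroup of class $k$ and index $n$ always yields a characteristic nilpotent subgroup of class at most $k$ and index at most $n^{k+1}$. The earlier estimate for non-normal subgroups was $\log_2|G:H|\le f^{t-1}(\log_2 n!)$. Theorem 5 is the only result here that depends on the classification of finite simple groups.

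**Theorem 6.** *The following estimates are attained, that is, no characteristic subgroup or automorphism-invariant subspace with the identity does better:*

1) *the estimates of Theorems 1 and 5(2), for every outer commutator and every index $n\not\equiv2\pmod4$;*
2) *the estimate of Theorem 2, for every nonzero multilinear $w$, every field $K$ and every codimension $r\ge1$ with $(|K|,r)\ne(2,1)$;*
3) *the estimate of Theorem 3 in finite $p$-groups, for every outer commutator and every co-rank $r\ge1$ with $p^r>2$.*

*In Theorem 4, for each $t\ge2$, there are examples with arbitrarily large $\kappa$ in which necessarily $\operatorname{Codim}H\ge\frac{t-1}{1+\ln t}\,\kappa\ln\kappa$.*

We have not been able to decide whether the estimate $n^t$ holds for subgroups that are neither subnormal nor nilpotent. The first open case is the metabelian identity.

## 2. Filtrations in multi-operator groups

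An *$\Omega$-group* is a group $(G,+)$, possibly noncommutative, with a set $\Omega$ of finitary operations, each sending the zero tuple to zero. By normal subgroups we mean those of $(G,+)$. They form a modular lattice.

Let $w(x_1,\dots,x_t)$ be an element of the free algebra of a variety of $\Omega$-groups containing $G$. For normal subgroups $A_1,\dots,A_t$, let $w(A_1,\dots,A_t)$ be the normal subgroup generated by the values $w(a_1,\dots,a_t)$ with $a_k\in A_k$. The element $w$ is *multilinear* if $w(A_1,\dots,A_t)$ is additive in each $A_k$ in all members of the variety. Outer commutators in groups and multilinear polynomials in algebras have this property.

A *class of large normal subgroups* is a class $\mathcal C$ closed under finite sums, finite intersections and images by surjective endomorphisms, in which the sum of any subfamily equals the sum of a finite part of it. A *generalized codimension* is a function $\operatorname{Codim}\colon\mathcal C\to\mathbb R$ such that

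0) $\operatorname{Codim}A\le\operatorname{Codim}B$ if $A\supseteq B$;
1) $\operatorname{Codim}\varphi(A)\le\operatorname{Codim}A$ for surjective endomorphisms $\varphi$;
2) $\operatorname{Codim}(A\cap B)\le\operatorname{Codim}A+\operatorname{Codim}B$;
3) the sum of any family $\mathcal N\subseteq\mathcal C$ is the sum of at most $1+\max_{A\in\mathcal N}\operatorname{Codim}A$ of its members.

We shall mostly use a more rigid notion. Let $\mathcal L$ be a class of normal subgroups that contains $G$ and is closed under finite sums, finite intersections, and images and preimages by surjective endomorphisms. A *modular codimension* is a function $c\colon\mathcal L\to\mathbb R$ such that

a) $c(G)=0$, and $c(A)\ge c(B)+1$ if $A\subsetneq B$;

b) $c(A+B)+c(A\cap B)=c(A)+c(B)$;

c) $c$ takes only finitely many values below any given bound;

d) $c(\varphi^{-1}(A))=c(A)$ for surjective endomorphisms $\varphi$.

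Note that $c(\varphi(A))=c(\varphi^{-1}\varphi(A))\le c(A)$.

**Examples.**

1. The function $\log_2|G:A|$ on the normal finite-index subgroups of a group.
2. The usual codimension on the finite-codimensional subspaces, or ideals of a given kind, of an algebra.
3. The length of the interval $[A,G]$ in a class $\mathcal C$ as in Theorem 4. Here b) follows from the Jordan–Hölder theorem for modular lattices. Property d) holds because $\varphi^{-1}$ maps $[A,G]$ isomorphically onto $[\varphi^{-1}(A),G]$.

Fix $\mathcal L$, $c$, and a multilinear $w(x_1,\dots,x_t)$. A *filtration* of $Y\in\mathcal L$ is a nondecreasing right-continuous step function $s\mapsto F_s$ from $[0,1]$ to $\mathcal L$, with finitely many values and with $F_1=Y$. A tuple of filtrations $(T^1,\dots,T^t)$ is *admissible* if
$$w(T^1_{s_1},\dots,T^t_{s_t})=0\quad\text{whenever }s_1+\dots+s_t<1.$$
A filtration $F$ of $G$ is *admissible* if $(F,\dots,F)$ is. Its *cost* is
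$$\|F\|=\int_0^1c(F_s)\,ds.$$
If $w(N,\dots,N)=0$, then putting $F_s=N$ for $s<1$ gives an admissible filtration of cost $c(N)$. We call it the *filtration associated with $N$*.

The first lemma is a quantitative form of Birkhoff's theorem that two chains in a modular lattice generate a distributive sublattice. A subset of $[0,1]^2$ is *lower* if it is nonempty and closed under decreasing the coordinates.

**Lemma 1.** *Let $F$ and $F'$ be filtrations of $Y$. For a lower set $D$, put*
$$S(D)=\sum_{(x,y)\in D}F_x\cap F'_y.$$
*There is a finitely supported measure $\mu$ on $[0,1]^2$, of total mass at most $c(F_0\cap F'_0)$, such that*
$$c(S(D))-c(Y)=\mu([0,1]^2\setminus D)\quad\text{for all lower sets }D.$$

**Proof.** Let $0=x_0<x_1<\cdots$ be the points where $F$ takes a new value, and put $A_i=F_{x_i}$. Define $y_j$ and $B_j$ similarly for $F'$. Then $S(D)$ is the sum of the $A_i\cap B_j$ over the grid points $(x_i,y_j)\in D$.

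Starting from $(0,0)$, add the grid points one at a time, so that the chosen points always form a lower subset of the grid. Just before $(x_i,y_j)$ is added, the current sum $S$ satisfies
$$C_{ij}:=(A_{i-1}\cap B_j)+(A_i\cap B_{j-1})\subseteq S\subseteq A_{i-1}+B_{j-1},$$
where terms with index $-1$ are omitted. The modular law gives $(A_{i-1}+B_{j-1})\cap A_i\cap B_j=C_{ij}$, so $S\cap A_i\cap B_j=C_{ij}$. By b), adding the point decreases $c(S)$ by $c(C_{ij})-c(A_i\cap B_j)\ge0$.

This number does not depend on the order in which the points are added. Take it as the mass of $(x_i,y_j)$, and give the origin mass zero. The process starts with $F_0\cap F'_0$, ends with $Y$, and can be made to pass through $S(D)$. The lemma follows. ∎

Now let $\mathcal F=(F^1,\dots,F^m)$ be a finite family of filtrations of $G$, with repetitions allowed. For $Y\in\mathcal L$ and $a\ge0$, put
$$v(Y)=\frac1m\sum_{i=1}^m\int_0^1c(Y+F^i_u)\,du,\qquad g_a(Y)=v(Y)-a\,c(Y),\qquad \Gamma(a)=\max_{Y\in\mathcal L}g_a(Y).$$
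The maximum exists. Indeed, if $B=\bigcap_iF^i_0$, then $g_a(Y)\le g_a(Y+B)$, and by c) the functions $c$ and $v$ take finitely many values on $[B,G]$.

Since $(Y\cap Z)+A\subseteq(Y+A)\cap(Z+A)$, properties a) and b) give $v(Y)+v(Z)\le v(Y\cap Z)+v(Y+Z)$. Using b) once more, we obtain
$$g_a(Y)+g_b(Z)+(b-a)\big(c(Y\cap Z)-c(Y)\big)\le g_a(Y\cap Z)+g_b(Y+Z).\tag{1}$$
For $a=b$, this shows that a sum of two maximizers of $g_a$ is a maximizer. Hence there is a greatest maximizer $H_a$, and it contains $B$.

**Lemma 2.** *The function $a\mapsto H_a$ on $[0,1]$ is a filtration of $G$, and its cost is $\frac1m\sum_i\|F^i\|$.*

**Proof.** For $a<b$, inequality (1) with $Y=H_a$ and $Z=H_b$ gives $c(H_a\cap H_b)=c(H_a)$. So $H_a\subseteq H_b$.

The function $\Gamma$ is the maximum of finitely many linear functions, and its right derivative at $a$ is $-c(H_a)$. Thus $c(H_a)$, and therefore $H_a$, is a right-continuous step function. Since $v(Y)\le c(Y)$, we have $\Gamma(1)=0$ and $H_1=G$. Finally,
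$$\int_0^1c(H_a)\,da=\Gamma(0)-\Gamma(1)=v(B)=\frac1m\sum_i\|F^i\|.\qquad∎$$

We call this filtration the *canonical filtration* of $\mathcal F$.

## 3. Main theorem

The next lemma is the key step.

**Lemma 3.** *The canonical filtration of a family of admissible filtrations is admissible.*

**Proof.** Fix $a_1,\dots,a_t\ge0$ with $\sum a_k<1$, and put $Y_k=H_{a_k}$. We must show that $w(Y_1,\dots,Y_t)=0$.

Let $\mathcal A$ be the set of admissible tuples $T=(T^1,\dots,T^t)$ in which $T^k$ is a filtration of $Y_k$ with $T^k_0\supseteq B$. For each $i$, this set contains $(Y_1\cap F^i,\dots,Y_t\cap F^i)$. Put
$$e(T)=\sum_{k=1}^te_k(T),\qquad e_k(T)=2\int_{a_k}^1(s-a_k)\big(c(T^k_s)-c(Y_k)\big)\,ds.$$
It suffices to prove that $\inf_{\mathcal A}e=0$. Indeed, take $\delta>0$ with $\sum(a_k+\delta)<1$. If $e(T)<\delta^2$, then a) forces $T^k_{a_k+\delta}=Y_k$ for all $k$, and the admissibility of $T$ gives the result.

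Take $T\in\mathcal A$ and $0<\lambda<1/2$. For $i=1,\dots,m$, define a tuple $T(i)$ by
$$T(i)^k_s=\sum_{(1-\lambda)x+\lambda y\le s}T^k_x\cap F^i_y\qquad(x,y\in[0,1]).$$
This tuple lies in $\mathcal A$. To check admissibility, let $\sum s_k<1$ and choose one summand $T^k_{x_k}\cap F^i_{y_k}$ from each $T(i)^k_{s_k}$. Then $(1-\lambda)\sum x_k+\lambda\sum y_k<1$, so either $\sum x_k<1$ or $\sum y_k<1$. In both cases $w$ vanishes on the chosen summands. By multilinearity, it vanishes on the sums.

Fix $k$, and write $a=a_k$, $Y=Y_k$ and $z_+=\max(z,0)$. Let $\mu_i$ be the measure given by Lemma 1 for the filtrations $T^k$ and $Y\cap F^i$ of $Y$. Its mass is at most $c(B)$, and
$$e_k(T)=\int(x-a)_+^2\,d\mu_i,\qquad e_k(T(i))=\int\big(x-a+\lambda(y-x)\big)_+^2\,d\mu_i.$$
We have $(z+h)_+^2\le z_+^2+2z_+h+h^2$ and $(x-a)_+(y-x)=(x-a)_+(y-a)-(x-a)_+^2$. Therefore
$$e_k(T(i))\le(1-2\lambda)e_k(T)+2\lambda I_i+\lambda^2c(B),\qquad\text{where } I_i=\int(x-a)_+(y-a)\,d\mu_i.\tag{2}$$

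To evaluate $I_i$, write
$$I_i=\int_a^1\Big(\int_0^1\mu_i\{x>s,\ y>u\}\,du-a\,\mu_i\{x>s\}\Big)ds.$$
Put $Z=T^k_s\subseteq Y$. Lemma 1 gives $\mu_i\{x>s\}=c(Z)-c(Y)$. Together with the modular law and b), it also gives
$$\mu_i\{x>s,\ y>u\}=c\big(Z+(Y\cap F^i_u)\big)-c(Y)=c\big(Y\cap(Z+F^i_u)\big)-c(Y)=c(Z+F^i_u)-c(Y+F^i_u).$$
Averaging over $i$, we get
$$\frac1m\sum_iI_i=\int_a^1\big(g_a(T^k_s)-g_a(Y)\big)\,ds\le0,$$
because $Y$ maximizes $g_a$.

Now average (2) over $i$ and sum over $k$. For at least one $i$, we obtain
$$e(T(i))\le(1-2\lambda)e(T)+\lambda^2t\,c(B).$$
Hence $e_0=\inf_{\mathcal A}e$ satisfies $e_0\le(1-2\lambda)e_0+\lambda^2t\,c(B)$, that is, $e_0\le\lambda t\,c(B)/2$. As $\lambda$ is arbitrarily small, $e_0=0$. ∎

**Main theorem.** *Let $c$ be a modular codimension on a class $\mathcal L$ of normal subgroups of an $\Omega$-group $G$. Let $w(x_1,\dots,x_t)$ be multilinear, and let $F$ be an admissible filtration of $G$. Then there is an invariant subgroup $H\in\mathcal L$ such that*
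$$w(H,\dots,H)=0\quad\text{and}\quad c(H)\le t\|F\|.$$
*Suppose, moreover, that $F$ is associated with a subgroup $N$ and that a number $\alpha\in(0,1/t)$ is given. Then $H$ and images $N_1,\dots,N_m$ of $N$ under surjective endomorphisms can be chosen so that*
$$\frac1m\sum_{i=1}^m\nu(Y\cap M_i)\le(1-\alpha)\,\nu(Y)\quad\text{for all }Y\in\mathcal L\text{ containing }H,\tag{3}$$
*where $M_i=N_i+H$ and $\nu(Y)=c(H)-c(Y)$.*

**Proof.** By c), we may take $\alpha<1/t$ so close to $1/t$ that $c$ has no values in the interval $(t\|F\|,\ \|F\|/\alpha]$. Increasing $\alpha$ only strengthens (3).

Consider finite families $\mathcal F$ of images of $F$ under surjective endomorphisms. These images are admissible and have cost at most $\|F\|$. For every such family and every $a\ge\alpha$, we have $g_a(H_a)\ge g_a(G)=0$, whence
$$c(H_a)\le v(H_a)/a\le\|F\|/\alpha.\tag{4}$$

The following choice of the family is as in [PR26, Lemma 5.1]. Take an integer $q>\|F\|/\alpha$ and points $b_j=\alpha+jh$, where $j=0,\dots,2q$, $h>0$ and $b_{2q}<1/t$. Choose $\mathcal F$ so that the nonnegative number $\sum_j\Gamma(b_j)$ exceeds its infimum over all our families by less than $h/2$.

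By (4) and a), the $q+1$ nested subgroups $H_{b_0},H_{b_2},\dots,H_{b_{2q}}$ cannot all be different. So for some $a=b_{2j+1}$ we have $H_{a-h}=H_a=H_{a+h}$. Denote this subgroup by $H$. Lemma 3 gives $w(H,\dots,H)=0$, since $ta<1$. By (4) and the choice of $\alpha$, we have $c(H)\le t\|F\|$.

We claim that
$$g_a(Z)\le\Gamma(a)-h\quad\text{for all }Z\ne H.\tag{5}$$
If $Z\not\subseteq H$, apply (1) to the subgroups $Z,H$ with the parameters $a,a+h$. If $H\not\subseteq Z$, apply it to $H,Z$ with the parameters $a-h,a$. In both cases, the difference of codimensions in (1) is at least 1, and (5) follows.

Let $\varphi$ be a surjective endomorphism. By d),
$$c(Z+\varphi(A))=c(\varphi^{-1}(Z)+A)\quad\text{for all }Z,A\in\mathcal L.$$
So the family consisting of $\mathcal F$ and $\varphi(\mathcal F)$ has the functions
$$g'_b(Z)=\tfrac12\big(g_b(Z)+g_b(\varphi^{-1}(Z))\big).$$
Their maxima satisfy $\Gamma'(b)\le\Gamma(b)$ for all $b$. If $\varphi^{-1}(H)\ne H$, then for each $Z$ at least one of $Z$ and $\varphi^{-1}(Z)$ differs from $H$. Then (5) gives $\Gamma'(a)\le\Gamma(a)-h/2$, contrary to the choice of $\mathcal F$. Thus $\varphi^{-1}(H)=H$, and $H$ is invariant.

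Finally, let $F$ be associated with $N$. Then $v(Y)=\frac1m\sum c(Y+N_i)$, where the $N_i$ are images of $N$. For $Y\supseteq H$, the inequality $g_a(Y)\le g_a(H)$ gives
$$a\,\nu(Y)\le\frac1m\sum_i\big(c(M_i)-c(Y+M_i)\big)=\frac1m\sum_i\big(\nu(Y)-\nu(Y\cap M_i)\big).$$
This implies (3). ∎

Theorem 2 is the main theorem for Example 2. Theorem 1 for normal $N$ is the main theorem for Example 1. For subnormal subgroups, we climb along a subnormal series with a filtration, so that the factor $t$ is lost only once.

**Lemma 4.** *Let $w$ be an outer commutator of weight $t$, and let $T$ be a subnormal finite-index subgroup of a group $G$. Suppose that $T$ has an admissible filtration $F$ by its normal finite-index subgroups. Then $w=1$ holds in an invariant subgroup $H$ of $G$ with*
$$\log_2|G:H|\le t\big(\|F\|+\log_2|G:T|\big).$$

**Proof.** Let $T$ be normal in a subgroup $T_1$ of $G$. Consider the family of conjugates of $F$ by a transversal of $T$ in $T_1$. These are admissible filtrations of $T$ of the same cost.

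Conjugation by elements of $T_1$ permutes this family and hence preserves the functions $g_a$. Therefore the canonical filtration consists of normal subgroups of $T_1$. By Lemmas 2 and 3, it is admissible and has cost $\|F\|$. Replacing its value at $s=1$ by $T_1$, we obtain an admissible filtration of $T_1$ of cost $\|F\|+\log_2|T_1:T|$.

Repeat this along a subnormal series from $T$ to $G$, and then apply the main theorem. ∎

Theorem 1 is Lemma 4 for $T=N$ and the constant filtration, whose cost is zero.

## 4. Proof of Theorems 3 and 4

Both proofs rest on inequality (3). The rank is not a modular codimension, so we first extend (3) to other functions. The result is an inequality of Shearer type.

**Lemma 5.** *Suppose that (3) holds and that the interval $[H,G]$ in $\mathcal L$ is finite. Let $\rho$ be a nondecreasing function on this interval such that $\rho(H)=0$ and*
$$\rho(Y)+\rho(Z)\le\rho(Y+Z)+\rho(Y\cap Z).$$
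*Then $\frac1m\sum_i\rho(M_i)\le(1-\alpha)\rho(G)$.*

**Proof.** Construct a chain $H=Y_0\subset Y_1\subset\dots\subset Y_l=G$ by choosing $Y_j\supsetneq Y_{j-1}$ to maximize
$$\theta_j=\frac{\rho(Y_j)-\rho(Y_{j-1})}{\nu(Y_j)-\nu(Y_{j-1})}.$$
Then $\theta_1\ge\dots\ge\theta_l\ge0$, because $\theta_{j+1}>\theta_j$ would make $Y_{j+1}$ a better choice than $Y_j$. Put $\theta_{l+1}=0$. For $M\in[H,G]$, we have
$$\rho(M\cap Y_j)-\rho(M\cap Y_{j-1})\le\rho\big((M\cap Y_j)+Y_{j-1}\big)-\rho(Y_{j-1})\le\theta_j\big(\nu(M\cap Y_j)-\nu(M\cap Y_{j-1})\big).$$
Summation over $j$ gives
$$\rho(M)\le\sum_j(\theta_j-\theta_{j+1})\,\nu(M\cap Y_j),$$
with equality for $M=G$. It remains to average over $M=M_i$ and apply (3) to each $Y_j$. ∎

**Proof of Theorem 3.** Choose $\alpha<1/t$ so that $r/\alpha<tr+1$ for all integers $r$ with $0\le r\le\log_2|G:N|$. Take $H$ from the main theorem for Example 1, and identify $[H,G]$ with the lattice of normal subgroups of $G/H$.

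Fix a prime $p$, and put $r=\operatorname{rank}_pG/N$ and $D=\operatorname{rank}_pG/H$. Let $U$ be a $p$-subgroup of $G/H$ requiring $D$ generators. For $Z\trianglelefteq U$, put
$$Z^*=[Z,U]Z^p,\qquad d(Z)=\log_p|Z:Z^*|.$$
Then $d(Z)\le D=d(U)$. Also, $(Z_1Z_2)^*=Z_1^*Z_2^*$ and $(Z_1\cap Z_2)^*\subseteq Z_1^*\cap Z_2^*$, so
$$d(Z_1)+d(Z_2)\le d(Z_1Z_2)+d(Z_1\cap Z_2).$$
Consequently, the function
$$\rho(Y)=\max\{d(Z): Z\trianglelefteq U,\ Z\subseteq Y/H\}$$
satisfies the conditions of Lemma 5, and $\rho(G)=D$.

Let $Z=U\cap(M_i/H)$. The group $U/Z$ embeds in $G/M_i$, which is a homomorphic image of $G/N$. So $U/Z$ is $r$-generated, and the image of $Z$ in $U/U^*$ has dimension at least $D-r$. This image is a quotient of $Z/Z^*$, hence $\rho(M_i)\ge D-r$.

Lemma 5 now gives $D-r\le(1-\alpha)D$. Thus $D\le r/\alpha<tr+1$. ∎

**Proof of Theorem 4.** We use the greedy covering argument of [Lov75]; compare [PR26, Theorem 5.3]. By axiom 2), $\kappa\ge0$. Put $b=\lfloor\kappa\rfloor+1$, and choose $\alpha<1/t$ so that
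$$(1-t\alpha)(tb+1)<1.\tag{6}$$
Apply the main theorem to Example 3. Then $\nu(Y)$ is the length of $[H,Y]$, and $\operatorname{Codim}M_i\le\kappa$. If $H=G$, there is nothing more to prove.

Otherwise, let $S$ be the sum of the atoms $A$ of the interval $[H,G]$. Each $M_i+A$ equals or covers $M_i$, and $\operatorname{Codim}(M_i+A)\le\kappa$. By axiom 3), $M_i+S$ is the sum of at most $b$ such subgroups. Hence
$$\nu(S)-\nu(S\cap M_i)=c(M_i)-c(M_i+S)\le b.$$
By (3), $\alpha\,\nu(S)\le b$. By (6), it follows that $\nu(S)\le tb$.

Let $H\subsetneq Y\subseteq S$ and $d=\nu(Y)$. By (3), for some $i$ the integer $\Delta=d-\nu(Y\cap M_i)$ is at least $\alpha d$. By (6), $t\Delta>d-1$, so $\Delta\ge\lceil d/t\rceil$. Therefore
$$\sum_{d-\Delta<j\le d}\frac1{\lceil j/t\rceil}\ge1.$$
Starting from $Y=S$, replace $Y$ by $Y\cap M_i$ repeatedly. We reach $H$ after $k$ steps, where
$$k\le\sum_{j=1}^{tb}\frac1{\lceil j/t\rceil}=t\Big(1+\frac12+\dots+\frac1b\Big)\le t(1+\ln b).$$
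The intersection of the $k$ chosen subgroups $M_i$ contains no atom of $[H,G]$, so it equals $H$. By axiom 2), $\operatorname{Codim}H\le k\kappa$. ∎

## 5. Subgroups that are not subnormal

In this section, we prove Theorem 5. We write $\operatorname{Fit}X$ for the greatest nilpotent normal subgroup of a group $X$, and we use three known results.

- **[Pál82], [Wol82].** A solvable primitive permutation group of degree $m$ has order at most $m^{13/4}$.
- **[BGP97, Theorem 2.13].** There is an absolute constant $\beta$ such that, for every solvable subgroup $A$ of a finite group $X$, the solvable radical of $X$ has index at most $|X:A|^\beta$.
- **[Zen21].** If $A$ is a nilpotent subgroup of a finite group $X$, then $A\cap A^x\cap A^y\subseteq\operatorname{Fit}X$ for some $x,y\in X$. In particular,
$$|A:A\cap\operatorname{Fit}X|\le|X:A|^2.\tag{7}$$

**Lemma 6.** *A subgroup $A$ of finite index $m$ in a solvable group $R$ contains a subnormal subgroup of $R$ of index at most $m^{13/4}$.*

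**Proof.** We use induction on $m$, the case $m=1$ being trivial. Let $M$ be a maximal subgroup of $R$ containing $A$, and let $K$ be its core. Then $|R:K|\le|R:M|^{13/4}$. By induction, $A$ contains a subnormal subgroup $S$ of $M$ with $|M:S|\le|M:A|^{13/4}$. The subgroup $S\cap K$ is subnormal in $K$, hence in $R$. Its index is at most $|R:K|\,|M:S|\le m^{13/4}$. ∎

**Proof of Theorem 5(1).** An outer commutator identity implies solvability. So $G$ has a greatest solvable normal subgroup $R$, and its index is finite. A surjective endomorphism maps $R$ into $R$ without increasing the index, so $R$ is invariant.

The finite group $G/R$ has trivial solvable radical, so $|G:R|\le|G:NR|^\beta$. Apply Lemma 6 to $N\cap R$, and then Theorem 1 in $R$. We obtain a subgroup $H$ that satisfies the identity and is invariant in $R$, hence in $G$. Its index satisfies
$$|G:H|\le|G:NR|^\beta\,|R:N\cap R|^{13t/4}.$$
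Since $n=|G:NR|\,|R:N\cap R|$, the assertion follows. ∎

Call an automorphism $x$ of a group *unipotent* if the group has a finite $x$-invariant subnormal series on whose factors $x$ acts trivially. This property passes to $x$-invariant subgroups, to quotients, and to extensions. On an abelian group, it means that $x-1$ is nilpotent. The next lemma is a version of Thompson's $A\times B$ lemma.

**Lemma 7.** *Let $x$ be an automorphism of a nilpotent group $Q$, and let $S$ be an $x$-invariant subgroup. If $x$ is unipotent on $S$ and on $C_Q(S)$, then it is unipotent on $Q$.*

**Proof.** Let $1=Z_0\subseteq Z_1\subseteq\cdots$ be the upper central series of $Q$, and put $E_j=\{z\in Q:[z,S]\subseteq Z_j\}$. These are $x$-invariant subgroups. We have $E_0=C_Q(S)$, $Z_j\subseteq E_{j-1}$, and $E_j=Q$ for large $j$.

The rule $z\mapsto(s\mapsto[z,s]Z_{j-1})$ defines a homomorphism
$$E_j\to\operatorname{Hom}(S/S',Z_j/Z_{j-1}).$$
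It commutes with the action of $x$, and its kernel is $E_{j-1}$. If $x$ is unipotent on $E_{j-1}$, then it is unipotent on $Z_j/Z_{j-1}$, and hence on this group of homomorphisms. So it is unipotent on $E_j$. Induction on $j$ completes the proof. ∎

**Proof of Theorem 5(2).** By Fitting's theorem, every virtually nilpotent group has a greatest nilpotent normal subgroup. Put $Q=\operatorname{Fit}G$. As above, $Q$ is invariant and has finite index. It contains every nilpotent subnormal subgroup of finite index, because $\operatorname{Fit}X\subseteq\operatorname{Fit}Y$ for $X\trianglelefteq Y$. Put
$$S=N\cap Q,\qquad C=C_Q(S),\qquad T=SC.$$
These subgroups are normalized by $N$, and
$$n=|G:NQ|\,|Q:T|\,|T:S|.$$

Consider the filtration of $T$ equal to $S$ on $[0,1/t)$ and to $T$ on $[1/t,1]$. It is admissible. Indeed, if $\sum s_k<1$, then at least one argument of $w$ is $S$. By multilinearity, we may replace each argument $T$ by $S$ or $C$. If all arguments are then $S$, the value is trivial by assumption. Otherwise, a minimal subcommutator involving both $S$ and $C$ lies in $[S,C]=1$.

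This filtration has cost $\frac1t\log_2|T:S|$, and $T$ is subnormal in the nilpotent group $Q$. By Lemma 4, the identity holds in a subgroup $H$, invariant in $Q$ and hence in $G$, such that
$$|G:H|\le|G:NQ|\,|N:S|\,|T:S|\,|Q:T|^t.$$
Since $t\ge3$, it remains to prove that
$$|N:S|\le|G:NQ|^2\,|T:S|^2.$$

Let $N_1=\{x\in N:xQ\in\operatorname{Fit}(G/Q)\}$. By (7) in $G/Q$, we have $|N:N_1|\le|G:NQ|^2$. The subgroup $N_1/S$ has index $|T:S|$ in the finite group $X=N_1T/S$. So, by (7) again, it suffices to show that $N_1/S$ meets $\operatorname{Fit}X$ trivially.

Let $x\in N_1$ and $xS\in\operatorname{Fit}X$. Since $T/S\subseteq\operatorname{Fit}X$, conjugation by $x$ is unipotent on $T/S$. It is unipotent on $S$ because $N$ is nilpotent. Hence it is unipotent on $T\supseteq C$ and, by Lemma 7, on $Q$.

Thus $\langle x\rangle Q$ is nilpotent. This subgroup is subnormal in $G$, because $xQ\in\operatorname{Fit}(G/Q)$. Therefore $x\in N\cap Q=S$, as required. ∎

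## 6. Sharpness

In this section, we prove Theorem 6. The first examples are built from algebras of the kind used by Milnor [Mil54].

**Algebras.** Let $K$ be a field and $r\ge1$, with $(|K|,r)\ne(2,1)$. Take the free non-associative $K$-algebra without unit on the letters $X_{ij}$, where $i\le t$ and $j\le r$. Let $A$ be its quotient by the span of all monomials in which two letters have the same first index. All monomials of degree greater than $t$ vanish in $A$.

Let $w\ne0$ be multilinear of degree $t$. Its values depend only on the images of the arguments in $W=A/A^2$, and $w(X_{11},\dots,X_{t1})\ne0$. Let $N$ be the ideal spanned by $A^2$ and the letters $X_{ij}$ with $i\ne1$. It has codimension $r$. It satisfies $w=0$, because its linear parts involve only $t-1$ first indices.

The group $GL_r(K)\wr S_t$ acts on $A$ by automorphisms, and it is irreducible on $W$. Indeed, since $GL_r(K)\ne1$, a nonzero submodule contains a nonzero vector lying in a single block, and the images of this vector span $W$.

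Hence an automorphism-invariant subspace $H$ either maps onto $W$ or lies in $A^2$. In the first case, it does not satisfy $w=0$. In the second case, $\operatorname{codim}H\ge tr$.

**Groups.** Take $K=\mathbb F_p$ with $p^r>2$, and carry out the same construction with associative algebras. Then $G=1+A$ is a finite $p$-group, and $1+a\mapsto a+A^2$ is an epimorphism onto $W$. For $a\in A^k$ and $b\in A^l$,
$$[1+a,1+b]\equiv1+ab-ba\pmod{A^{k+l+1}}.$$
So, for an outer commutator $w$ of weight $t$,
$$w(1+a_1,\dots,1+a_t)=1+\tilde w(a_1,\dots,a_t),$$
where $\tilde w$ is the corresponding Lie commutator. This is a nonzero multilinear polynomial, since the monomial with the letters in their written order has coefficient 1.

Thus the normal subgroup $1+N$ satisfies $w=1$, and the quotient by it is elementary abelian of order $p^r$. As before, a characteristic subgroup $H$ satisfying $w=1$ lies in $1+A^2$. So $|G:H|\ge p^{rt}$ and $\operatorname{rank}G/H\ge rt$.

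For an arbitrary $n\not\equiv2\pmod4$, take the direct product of these examples over the prime-power factors of $n$. Its characteristic subgroups are products of characteristic subgroups of the factors, so $|G:H|\ge n^t$.

**Generalized codimensions.** Let $t\ge2$, and let $U=\{u_1,\dots,u_l\}$ be the set of $k$-element subsets of $\{1,\dots,tk\}$. Let $G$ be the vector space over $\mathbb F_2$ with basis $(e_u)_{u\in U}$. We give it two operations.

- The $t$-linear operation $w$ sends $(e_{v_1},\dots,e_{v_t})$ to $e_{v_1}$ if the sets $v_1,\dots,v_t$ are pairwise disjoint, and to zero otherwise.
- An $l$-ary operation sends $(e_{\pi u_1},\dots,e_{\pi u_l})$ to $e_{\pi u_1}$ for each $\pi\in S_{tk}$, and sends all other tuples to zero.

Because of the second operation, the surjective endomorphisms of $G$ are exactly the maps induced by $S_{tk}$. The element $w(x_1,\dots,x_t)$ is multilinear in the variety defined by commutativity of addition and additivity of $w$ in each argument.

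Let $\mathcal C$ consist of the subspaces spanned by subsets of the basis. Let $N_j$ be spanned by the $e_u$ with $j\notin u$. Then $w(N_j,\dots,N_j)=0$, since $t$ disjoint $k$-element sets cover $\{1,\dots,tk\}$. The usual codimension of $N_j$ is $\kappa=\binom{tk-1}{k-1}$.

Define $\operatorname{Codim}A$ as $\kappa$ times the least number of subspaces $N_j$ whose intersection lies in $A$. Axioms 0)–2) are clear. Axiom 3) holds because $\operatorname{Codim}A$ is at least the usual codimension of $A$. Also, $\operatorname{Codim}N_j=\kappa$.

The only invariant members of $\mathcal C$ are $0$ and $G$, and $w(G,\dots,G)\ne0$. So $H=0$. A set meeting every $k$-element subset of $\{1,\dots,tk\}$ has more than $k(t-1)$ elements, and $\ln\kappa\le\ln\binom{tk}{k}\le k(1+\ln t)$. Therefore
$$\operatorname{Codim}H>\kappa k(t-1)\ge\frac{t-1}{1+\ln t}\,\kappa\ln\kappa.$$
Letting $k$ grow completes the proof of Theorem 6. ∎

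## References

[BGP97] Babai L., Goodman A.J., Pyber L. Groups without faithful transitive permutation representations of small degree // J. Algebra. 1997. V.195. P.1–29.

[ChD89] Chermak A., Delgado A. A measuring argument for finite groups // Proc. Amer. Math. Soc. 1989. V.107. P.907–914.

[Der20] Derksen H. The $G$-stable rank for tensors // arXiv:2002.08435.

[HN75] Harder G., Narasimhan M.S. On the cohomology groups of moduli spaces of vector bundles on curves // Math. Ann. 1975. V.212. P.215–248.

[Kem78] Kempf G.R. Instability in invariant theory // Ann. of Math. 1978. V.108. P.299–316.

[KhKMM09] Khukhro E.I., Klyachko Ant.A., Makarenko N.Yu., Melnikova Yu.B. Automorphism invariance and identities // Bull. London Math. Soc. 2009. V.41. P.804–816. See also arXiv:0812.1359.

[KhM07a] Khukhro E.I., Makarenko N.Yu. Large characteristic subgroups satisfying multilinear commutator identities // J. London Math. Soc. 2007. V.75. P.635–646.

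[KlL21] Klyachko A.A., Luneva N.M. Invariant systems of representatives, or the cost of symmetry // Discrete Math. 2021. V.344. 112361.

[KlM09] Klyachko A.A., Melnikova Yu.B. A short proof of the Khukhro–Makarenko theorem on large characteristic subgroups with laws // Sb. Math. 2009. V.200. P.661–664.

[KlMi15] Klyachko A.A., Milentyeva M.V. Large and symmetric: the Khukhro–Makarenko theorem on laws — without laws // J. Algebra. 2015. V.424. P.222–241.

[Lov75] Lovász L. On the ratio of optimal integral and fractional covers // Discrete Math. 1975. V.13. P.383–390.

[Mil54] Milnor J. Link groups // Ann. of Math. 1954. V.59. P.177–195.

[Pál82] Pálfy P.P. A polynomial bound for the orders of primitive solvable groups // J. Algebra. 1982. V.77. P.127–137.

[PR26] Polishchuk A., Ryan J. Almost invariant elements in modular lattices and subspaces // arXiv:2612.00906.

[PSz02] Podoski K., Szegedy B. Bounds in groups with finite abelian coverings or with finite derived groups // J. Group Theory. 2002. V.5. P.443–452.

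[RR84] Ramanan S., Ramanathan A. Some remarks on the instability flag // Tôhoku Math. J. 1984. V.36. P.269–291.

[Tot96] Totaro B. Tensor products in $p$-adic Hodge theory // Duke Math. J. 1996. V.83. P.79–104.

[Wol82] Wolf T.R. Solvable and nilpotent subgroups of $GL(n,q^m)$ // Canad. J. Math. 1982. V.34. P.1097–1111.

[Zen21] Zenkov V.I. Intersections of three nilpotent subgroups in a finite group // Siberian Math. J. 2021. V.62. P.621–637.

[Zh26] Zheng S. The optimal exponent in the Babai–Goodman–Pyber theorem // arXiv:2611.32149.
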